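\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\Sb}{\mathcal S_\beta}
\newcommand{\Ub}{\mathcal U_\beta}
\newcommand{\Ut}{\widetilde{\mathcal U}_\beta}
\newcommand{\Us}{\mathbf U_\beta}
\newcommand{\Rb}{\mathcal R_\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\sL}{\mathsf L}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}

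\begin{document}

\title{Critical bases for the univoque set of the fat Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 11A63, 28A80, 68R15}
\keywords{Fat Sierpinski gasket, unique coding, critical base, Thue--Morse sequence, transcendental number}

\begin{abstract}
Let $\mathcal U_\beta$ be the set of points with a unique coding in the fat Sierpinski gasket of base $\beta\in(1,2)$. Kong and Li proved that the points whose orbits avoid the overlap region form a subset of positive Hausdorff dimension exactly when $\beta>\beta_c\approx1.55356$. We treat the whole set $\mathcal U_\beta$. The smallest base for which it is uncountable is a transcendental number $\beta_u\approx1.53255$, defined through the Thue--Morse sequence. Its dimension is positive between $\beta_u$ and a second transcendental number $\beta_v\approx1.53737$. It is countable again from there up to $\beta_*\approx1.54369$, and it has positive dimension for all $\beta\ge1.552$. Thus no single base separates zero from positive dimension. This answers questions of Sidorov, of Kong and Li, and of Cai, Kong, Li and Zhang. The bases in $(\beta_*,1.552)$ remain undecided.
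\end{abstract}
\maketitle

\section{Introduction}

Fix $\beta\in(1,2)$ and the alphabet $\A=\{A,B,C\}$, where $A=(0,0)$, $B=(1,0)$, $C=(0,1)$. The attractor of the maps $f_j(x)=(x+j)/\beta$, $j\in\A$, is the \emph{fat Sierpinski gasket}
\[
\Sb=\pi(\A^\N),\qquad \pi((d_n))=\sum_{n=1}^\infty\frac{d_n}{\beta^n}.
\]
The elements of $\pi^{-1}(x)$ are the \emph{codings} of $x$. The \emph{univoque set} $\Ub$ consists of the points with exactly one coding, and we put $\Us=\pi^{-1}(\Ub)$.

Let $\Delta$ be the convex hull of $\Sb$, and let $\mathcal O_\beta=\bigcup_{i\ne j}f_i(\Delta)\cap f_j(\Delta)$ be the overlap region. With $\si$ the left shift, the \emph{intrinsic univoque set} is
\[
\Ut=\{\pi(d):\pi(\si^nd)\notin\mathcal O_\beta\text{ for all }n\ge0\}\subseteq\Ub .
\]
Let $\beta_G\approx1.46557$ be the real root of $x^3=x^2+1$. Sidorov \cite{S} showed that $\Ub$ has only three points for $\beta\le\beta_G$. He asked which number plays, for the triangle, the role that the Komornik--Loreti constant \cite{KoLo} plays in the theorem of Glendinning and Sidorov \cite{GS} on the line. Kong and Li solved the corresponding problem for $\Ut$.

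\begin{theorem}[Kong and Li \cite{KL}]\label{th:KL}
For $\beta\le3/2$ one has $\Ub=\Ut$. There is a transcendental number $\beta_c\approx1.55356$ such that $\Ut$ is countably infinite for $\beta\in(\beta_G,\beta_c)$, uncountable of Hausdorff dimension zero for $\beta=\beta_c$, and of positive Hausdorff dimension for $\beta\in(\beta_c,2)$.
\end{theorem}

The decimal value of $\beta_c$ is the one in \cite{CKLZ}, which corrects the value printed in the preprint of \cite{KL}. Periodic points of $\Ut$ were studied by Kong and Zhang \cite{KZ}. For the gaskets with digits $\{(i,j)\in\mathbb Z_{\ge0}^2:i+j\le m\}$, $m\ge2$, Cai, Kong, Li and Zhang \cite{CKLZ} proved that the univoque set and the intrinsic univoque set have the same critical base. They left open whether this holds for $\Sb$. The difficulty is that $\Sb$ has holes when $\beta>3/2$. An orbit may then enter $\mathcal O_\beta$ and keep a unique coding, because the competing digit leads into a hole.

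We show that such orbits change the answer. Let $\beta_*\approx1.54369$ be the real root of $x^3-2x^2+2x-2$, and let $\tau_0\tau_1\tau_2\ldots=01101001\ldots$ be the Thue--Morse sequence. From the words
\begin{align*}
\mathbf a_{00}&=0110010010\,0110010010,&\mathbf a_{01}&=0110010100\,0000101000,\\
\mathbf a_{10}&=1001000011\,0110010010,&\mathbf a_{11}&=1001000101\,0000101000,
\end{align*}
\[
\mathbf b_{00}=0110010,\qquad\mathbf b_{01}=0110100,\qquad\mathbf b_{10}=0000011,\qquad\mathbf b_{11}=0000101
\]
we form the sequences
\[
(a_n)_{n\ge1}=\mathbf a_{\tau_0\tau_1}\mathbf a_{\tau_1\tau_2}\mathbf a_{\tau_2\tau_3}\cdots,\qquad
(b_n)_{n\ge1}=\mathbf b_{\tau_1\tau_2}\mathbf b_{\tau_2\tau_3}\mathbf b_{\tau_3\tau_4}\cdots.
\]
Let $\beta_u\approx1.53255$ and $\beta_v\approx1.53737$ be the unique roots in $(1.53,\beta_*)$ of
\begin{equation}\label{eq:roots}
\sum_{n=1}^\infty\frac{a_n}{x^n}=x^2-x\qquad\text{and}\qquad\sum_{n=1}^\infty\frac{b_n}{x^n}=1+x-x^2,
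\end{equation}
respectively. Existence and uniqueness are checked in Section \ref{s4}.

\begin{main}\label{main1}
The numbers $\beta_u$ and $\beta_v$ are transcendental.
\begin{enumerate}[{\rm(i)}]
\item For $\beta\in(\beta_G,\beta_u)$ the set $\Ub$ is countably infinite.
\item For $\beta\in\{\beta_u,\beta_v\}$ it is uncountable and $\dim_H\Ub=0$.
\item For $\beta\in(\beta_u,\beta_v)$ we have $\dim_H\Ub>0$.
\item For $\beta\in(\beta_v,\beta_*]$ the set $\Ub$ is countably infinite.
\item For $\beta\in[1.552,2)$ we have $\dim_H\Ub>0$. Moreover, $\dim_H\mathcal U_{\beta_c}>0.1$.
\end{enumerate}
\end{main}

Our second result locates the first base at which the two univoque sets differ.

\begin{main}\label{main2}
Let $\beta_s\approx1.53185$ be the positive root of $x^{10}=x^9+x^6+x^5+x^2+1$. For $\beta\in(1,\beta_*]$ we have $\Ub=\Ut$ if and only if $\beta\le\beta_s$.
\end{main}

\begin{remark}\mbox{}
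\begin{itemize}
\item The number $\beta_u$ is both the least base with $\Ub$ uncountable and the infimum of the bases with $\dim_H\Ub>0$. It is therefore the constant sought in \cite{S}.
\item The set $\{\beta:\dim_H\Ub>0\}$ is not an interval. So the question in \cite{CKLZ} has a negative answer, and this remains so if $\beta_c$ is replaced by any other number.
\item Kong and Li \cite[Section 6]{KL} asked whether $\dim_H\Ub=\dim_H\Ut$ for all $\beta$. This fails on $(\beta_u,\beta_v)$ and on $[1.552,\beta_c]$.
\item Theorem \ref{main1} says nothing about the interval $(\beta_*,1.552)$, whose length is less than $0.009$.
\end{itemize}
\end{remark}

In Section \ref{s2} we characterize $\Us$ for $\beta\le\beta_*$, starting from the description of the holes by Broomhead, Montaldi and Sidorov \cite{BMS}. In Section \ref{s3} we show that an orbit which has met $\mathcal O_\beta$ is thereafter built from three short words. Section \ref{s4} reduces the resulting conditions, near $\beta_u$ and near $\beta_v$, to unique expansions on the line. The theorems are proved in Section \ref{s5}, and Section \ref{s6} lists what remains open.

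\section{Characterization of $\Ub$ for $\beta\le\beta_*$}\label{s2}

We write
\[
\la=\frac1\beta,\quad M=\frac{\beta}{\beta-1},\quad s=M-2,\quad\theta=\beta^3-\beta^2,\quad\eta=\beta-\theta,\quad\xi=\beta^4\eta .
\]
On $[3/2,\beta_*]$ the function $\theta$ increases, while $\la,M,\eta,\xi$ decrease. Unless we say otherwise, a numerical estimate on an interval is obtained by evaluating each monotone term at the less favourable endpoint. The endpoints needed are in Table \ref{tab:values}.

\begin{table}[h]
\begin{tabular}{c|ccccc}
$\beta$&$\la$&$M$&$\theta$&$\eta$&$\xi$\\\hline
1.5&0.666667&3&1.125&0.375&1.898438\\
1.52&0.657895&2.923077&1.201408&0.318592&1.700628\\
1.53&0.653595&2.886792&1.240677&0.289323&1.585436\\
1.5318&0.652827&2.880406&1.247821&0.283979&1.563485\\
1.5326&0.652486&2.877582&1.251004&0.281596&1.553607\\
1.5343&0.651763&2.871608&1.257783&0.276517&1.532367\\
1.5368&0.650703&2.862891&1.267790&0.269010&1.500508\\
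1.5372&0.650533&2.861504&1.269395&0.267805&1.495341\\
$\beta_*$&0.647799&2.839287&1.295598&0.248091&1.408805
\end{tabular}
\medskip
\caption{Values rounded to six decimals.}\label{tab:values}
\end{table}

The inequality $2\la^2\le s$ is equivalent to $\beta\le\beta_*$. On $(3/2,\beta_*]$ we also have
\begin{equation}\label{eq:crude}
0.839<s<1,\quad 0.75<\la\theta<0.84,\quad\theta<1.296,\quad M-\beta>1.295 .
\end{equation}
If $F$ is a power series in $\la$ with coefficients in $[0,1]$, then
\begin{equation}\label{eq:mono}
\xi-F\ \text{ is a strictly decreasing function of }\beta\in[1.53,\beta_*].
\end{equation}
Indeed, $d\xi/d\beta=\beta^4(5+6\beta-7\beta^2)<-12$ and $|dF/d\beta|\le(\beta-1)^{-2}<4$ there.

As in \cite{BMS,S}, we use barycentric coordinates. For $d\in\A^\N$ and $j\in\A$ put
\[
x_j(d)=\sum_{n:\,d_n=j}\la^{n-1},\qquad x(d)=(x_A(d),x_B(d),x_C(d)).
\]
Since $\pi(d)=\la(x_B(d),x_C(d))$, we may identify $\pi(d)$ with $x(d)$, and $\Delta$ with the set of non-negative triples of sum $M$. Then $f_j(\Delta)=\{x\in\Delta:x_j\ge1\}$. The inverse of $f_j$ is $T_jx=\beta(x-e_j)$, where $e_j$ is the $j$th unit vector. Hence
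\begin{equation}\label{eq:crit}
d\in\Us\iff T_j\,x(\si^nd)\notin\Sb\ \text{ for all }n\ge0\text{ and all }j\ne d_{n+1}.
\end{equation}
The letters $i,j,k$ always denote the three digits in some order, and inequalities between triples are coordinatewise. As the coordinates add up to $M$, upper bounds on two of them give a lower bound on the third.

Let $H=\{x\in\Delta:x<(1,1,1)\}$. For $m\ge0$ put
\[
H_{i,m}=f_i^m(H)=\{x:(x_i,x_j,x_k)<(1+\la+\dots+\la^m,\ \la^m,\ \la^m)\}.
\]
For $m\ge2$ we call
\[
G_m(i,j)=f_j(H_{i,m-1})=\{x:(x_i,x_j,x_k)<(\la+\dots+\la^m,\ 1+\la^m,\ \la^m)\}
\]
a \emph{gate of order $m$}. Every coordinate of a point of $H$ exceeds $s$. So for $\beta\in(3/2,\beta_*]$ a point of $G_m(i,j)$ satisfies
\begin{equation}\label{eq:gate}
x_j=1+\la^m\alpha,\quad x_k=\la^m\alpha'\quad\text{with }s<\alpha,\alpha'<1,\qquad x_i>M-1-2\la^m\ge1.
\end{equation}
Because $s>\la$, the small coordinate $x_k$ determines $m$. In particular,
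\begin{equation}\label{eq:gate23}
x_j>1.352\ \text{ if }m=2;\qquad x_i,x_j>1.228\ \text{ and }\ x_k>0.228\ \text{ if }m=3.
\end{equation}

The next lemma is from \cite{BMS}. We give a short proof in our coordinates.

\begin{lemma}\label{lem:holes}
For $\beta\in(3/2,2)$ the sets $H_{i,m}$ are disjoint from $\Sb$. For $\beta\in(3/2,\beta_*]$ their union is $\Delta\setminus\Sb$.
\end{lemma}

\begin{proof}
No digit can begin a coding of a point of $H$. For $m\ge1$, only $i$ can begin a coding of a point of $H_{i,m}$, and $T_iH_{i,m}=H_{i,m-1}$. This gives the first claim.

Let $\beta\le\beta_*$ and $K=\Delta\setminus\bigcup H_{i,m}$. It suffices to find, for each $x\in K$, a digit $j$ with $T_jx\in K$. Suppose there is none, and choose $j$ with $x_j\ge1$. The point $T_jx$ lies in no $H_{j,m}$, so $x\in G_m(i,j)$ for some $i$ and $m$. By \eqref{eq:gate} we have $x_i\ge1$, and the same argument gives $x\in G_m(j,i)$, with the same $m$. Adding upper bounds, we get
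\[
M<2+3\la^m\qquad\text{and}\qquad M<2(\la+\dots+\la^m)+\la^m .
\]
The first inequality fails for $m\ge3$, since $3\la^3\le2\la^2\le s$. The second fails for $m=2$, since $2\la+3\la^2\le8/3$.
\end{proof}

\begin{proposition}\label{prop:char}
Let $\beta\in(3/2,\beta_*]$. Then $d\in\Us$ if and only if, for each $n\ge0$, the point $x=x(\si^nd)$ and the digit $i=d_{n+1}$ satisfy one of the following: either $x_j,x_k<1$, or $x\in G_2(i,j)\cup G_3(i,j)$ for some $j\ne i$.
\end{proposition}

\begin{proof}
Sufficiency follows from \eqref{eq:crit} and Lemma \ref{lem:holes}. Conversely, let $d\in\Us$ and suppose $x_j\ge1$. Then $T_jx\in\Delta\setminus\Sb$, and its $i$-coordinate is at least $\beta$. By Lemma \ref{lem:holes}, $x\in G_m(i,j)$ for some $m\ge2$. So every point of $\mathcal O_\beta$ on the orbit lies in a gate, and it remains to exclude $m\ge4$.

By \eqref{eq:gate} the next point of the orbit is
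\[
(y_i,y_j,y_k)=\big(M-\beta-\la^{m-1}(\alpha+\alpha'),\ \beta+\la^{m-1}\alpha,\ \la^{m-1}\alpha'\big).
\]
If $y_i\ge1$, then $y$ lies in a gate of order $m-1$. If $y_i<1$, the next digit is $j$, and it leads to
\[
(z_i,z_j,z_k)=\big(M-\la\theta-\la^{m-2}(\alpha+\alpha'),\ \la\theta+\la^{m-2}\alpha,\ \la^{m-2}\alpha'\big).
\]
Here $z_i>M-\la\theta-2\la^2\ge2-\la\theta>1$. So if $z_j\ge1$, then $z$ lies in a gate of order $m-2$.

Let $m=4$. Then $y_i<1+\la+\la^2+\la^3-\beta<0.91$, and
\[
z_j-\la-\la^2>\la\theta-\la-(1-s)\la^2>0.75-0.667-0.161\cdot0.445>0 .
\]
Thus $z$ lies in a gate of order $2$. In such a gate one large coordinate is below $\la+\la^2$ and the other exceeds $1.352$. But $\la+\la^2<z_j<0.84+0.445$, a contradiction.

Let $m=5$. By the previous case $y_i<1$, so $z_i<\beta$ and $z_j>M-\beta-\la^3>1$. The last inequality is checked separately on $(3/2,1.52]$ and $[1.52,\beta_*]$. Thus $z$ lies in a gate of order $3$, although $z_j<0.84+0.297<1.228$. This contradicts \eqref{eq:gate23}.

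For $m\ge6$ we have $y_i>1.295-2\la^5>1$, and induction on $m$ finishes the proof.
\end{proof}

We now follow the two remaining gates forward. Each triple below is a strict upper bound for $(x_i,x_j,x_k)$, and each arrow is labelled by the digit used:
\begin{align}
G_2(i,j)&\xrightarrow{\,i\,}(\la^2\eta,\ \beta+\la,\ \la)\xrightarrow{\,j\,}(\la\eta,\ 1+\la\theta,\ 1)\xrightarrow{\,j\,}(\eta,\ \theta,\ \beta),\label{eq:G2}\\
G_3(i,j)&\xrightarrow{\,i\,}(\la^2(1+\eta),\ \beta+\la^2,\ \la^2)\xrightarrow{\,j\,}(\la(1+\eta),\ \la\theta+\la,\ \la)\notag\\
&\xrightarrow{\,j\,}(1+\eta,\ 1-\eta,\ 1)\xrightarrow{\,i\,}(\beta\eta,\ \beta(1-\eta),\ \beta).\label{eq:G3}
\end{align}
Each intermediate triple has two entries at most $1$, so all digits after the first are forced. Each region is the exact image of the preceding one, so both chains can also be read backwards. Note that $\beta(1-\eta)=\la\theta(\beta^2-1)<\theta$.

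\section{Admissible itineraries}\label{s3}

In this section $\beta\in(3/2,\beta_*]$. An \emph{itinerary} is a sequence $\om\in\{\sL,\sV,\sW\}^\N$. Given an ordering $(P,Q,R)$ of $\A$, we read $\om$ letter by letter. Each letter writes a word and changes the ordering, as in Table \ref{tab:letters}. The resulting $d\in\A^\N$ is a \emph{realization} of $\om$.

The numbers $(p,q,r)(\om)=(x_P,x_Q,x_R)(d)$ do not depend on the initial ordering. The table expresses them through $(p',q',r')=(p,q,r)(\si\om)$.

\begin{table}[h]
\begin{tabular}{c|cc|ccc}
letter&word&new ordering&$p$&$q$&$r$\\\hline
$\sL$&$PQP$&$(R,Q,P)$&$1+\la^2+\la^3r'$&$\la+\la^3q'$&$\la^3p'$\\
$\sV$&$QPP$&$(R,P,Q)$&$\la+\la^2+\la^3q'$&$1+\la^3r'$&$\la^3p'$\\
$\sW$&$PQQP$&$(R,Q,P)$&$1+\la^3+\la^4r'$&$\la+\la^2+\la^4q'$&$\la^4p'$
\end{tabular}
\medskip
\caption{The three letters.}\label{tab:letters}
\end{table}

From the table, $p>1$, $q>\la$ and $r>\la^4$ for every itinerary, and
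\begin{equation}\label{eq:two}
\begin{gathered}
p(\sL\sL\om)=p(\sL\sV\om)=1+\la^2+\la^6p(\om),\qquad p(\sL\sW\om)=1+\la^2+\la^7p(\om),\\
p(\sW\sL\om)=p(\sW\sV\om)=1+\la^3+\la^7p(\om),\\
q(\sW\sL\om)=\la+\la^2+\la^5+\la^7q(\om),\qquad q(\sW\sV\om)=\la+\la^2+\la^4+\la^7r(\om).
\end{gathered}
\end{equation}

Put $\rho=\max\{\beta\eta,\beta(\theta-1)\}$. A point $x$, together with an ordering $(P,Q,R)$, is a \emph{node} if
\[
(p,q,r):=(x_P,x_Q,x_R)<(\beta,\theta,\rho).
\]
By \eqref{eq:G2} and \eqref{eq:G3}, a gate of order $2$ or $3$ leads to a node with ordering $(k,j,i)$.

\begin{lemma}\label{lem:node}
Let $d\in\Us$, and suppose that $x(d)$ is a node. Then one of the following holds.
\begin{itemize}
\item[$(\sL)$] $q<1$, $r>M-\beta-1$, and $d$ begins with $PQP$.
\item[$(\sV)$] $x(d)\in G_2(Q,P)$, and $d$ begins with $QPP$.
\item[$(\sW)$] $x(d)\in G_3(P,Q)$, and $d$ begins with $PQQP$.
\end{itemize}
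In each case the point reached after this word is a node for the new ordering in Table \ref{tab:letters}.
\end{lemma}

\begin{proof}
Let $I_1=(3/2,1.52]$ and $I_2=(1.52,\beta_*]$. From $\beta^3\rho=\max\{\xi,\beta^4(\theta-1)\}$ we get
\begin{equation}\label{eq:rho}
\beta^3\rho<1.899\ \text{ on }I_1,\qquad\beta^3\rho<1.701\ \text{ on }I_2 .
\end{equation}
Hence $r<1$ and $p>M-\theta-\rho>1$. If $q<1$, then $r>M-\beta-1$. If $q\ge1$, then $x(d)$ lies in a gate of order $m\in\{2,3\}$ with $k=R$, so $r>s\la^m$. On $I_1$ we have $q<\theta<1.228$, which rules out $m=3$. Therefore every node on the orbit of a unique coding satisfies
\begin{equation}\label{eq:rlow}
r>0.399\ \text{ on }I_1,\qquad r>0.228\ \text{ on }I_2 .
\end{equation}

Suppose $q\ge1$. If $m=2$, then $x_j>1.352>\theta$, so $j=P$, and \eqref{eq:G2} gives $(\sV)$. If $m=3$, then \eqref{eq:G3} and \eqref{eq:rlow} at the next node give $x_i>1+\la^3+0.228\la^4>1.31>\theta$. So $i=P$, and we have $(\sW)$.

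Suppose $q<1$. The first digit is $P$, after which $(x_P,x_Q,x_R)<(\la\theta,\beta,\beta\rho)$. So the second digit is $Q$, and we reach a point
\[
(z_P,z_Q,z_R)<(\theta,\ \la\theta,\ \beta^2\rho).
\]
By \eqref{eq:rho}, all coordinates of $z$ are below $1.352$, and $z_Q>M-\theta-\beta^2\rho>0.42>\la^3$ on both $I_1$ and $I_2$. Hence $z$ lies in no gate of order $2$ or $3$, and exactly one of $z_P,z_R$ is at least $1$.

If $z_R\ge1$, the next point is below $(\beta,\theta,\beta^3\rho-\beta)$. The last entry is less than $0.399$ on $I_1$ and less than $0.181$ on $I_2$. This point is then a node which violates \eqref{eq:rlow}. So $z_R<1$, the third digit is $P$, and the next point satisfies $(x_R,x_Q,x_P)<(\beta,\theta,\beta(\theta-1))$. This is $(\sL)$.
\end{proof}

\begin{definition}\label{def:adm}
An itinerary $\om$ is \emph{admissible} for $\beta$ if
\begin{enumerate}[{\rm(a)}]
\item $\sW\sW$ does not occur, and each $\sV$ is followed by $\sW$;
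\item $p(\si^n\om)<\beta$ and $q(\si^n\om)<\theta$ for all $n\ge0$;
\item $p(\si^n\om)<\xi$ whenever $\om_{n-1}\om_n\in\{\sW\sL,\sW\sV,\sV\sW\}$.
\end{enumerate}
We write $\Rb$ for the set of points coded by realizations of admissible itineraries.
\end{definition}

\begin{proposition}\label{prop:red}
For $\beta\in(3/2,1.53]$ we have $\Ub=\Ut$. For $\beta\in[1.53,\beta_*]$,
\[
\Ut\cup\Rb\ \subseteq\ \Ub\ \subseteq\ \Ut\cup\bigcup_{n\ge0}\ \bigcup_{d_1,\dots,d_n\in\A}f_{d_1}\cdots f_{d_n}(\Rb).
\]
An admissible itinerary containing $\sW$ gives points of $\Ub\setminus\Ut$.
\end{proposition}

\begin{proof}
The orbit of a point of $\Ub\setminus\Ut$ meets a gate, and hence a node. By Lemma \ref{lem:node}, its coding ends with a realization of an itinerary $\om$ satisfying (b).

We check (a). After $\sW$ we have $q<\beta(1-\eta)<1.161$, whereas a node of type $\sW$ has $q>1.228$. After $\sV$ we have $r<\eta$, whereas a node of type $\sL$ or $\sV$ has $r>\min\{M-\beta-1,s\la^2\}$. On the intervals $(3/2,1.52]$, $[1.52,1.53]$, $[1.53,\beta_*]$ this minimum exceeds $0.399$, $0.352$, $0.295$, while $\eta$ is below $0.375$, $0.319$, $0.290$, respectively. So (a) holds.

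Given (a), the last column of Table \ref{tab:letters} shows that (c) is equivalent to
\begin{equation}\label{eq:c}
r<\eta\ \text{ after each }\sV,\qquad r<\beta\eta\ \text{ after each }\sW .
\end{equation}
These bounds hold by \eqref{eq:G2} and \eqref{eq:G3}. Thus $\om$ is admissible.

If $\beta\le1.53$, then $1+s\la^3>1.247>\theta$, so no node has type $\sW$. By (a), $\om=\sL^\infty$. But $p(\sL^\infty)=(1+\la^2)/(1-\la^6)>1.54>\beta$. Hence $\Ub=\Ut$ in this range.

Conversely, let $\beta\ge1.53$ and let $\om$ be admissible. We verify the condition of Proposition \ref{prop:char} along the word written by each letter.
\begin{itemize}
\item For $\sL$, the coordinates of the unused digits at the three steps are
\[
\la+\la^3q',\ \la^3p';\qquad\la+\la^2r',\ \la^2p';\qquad\la q',\ \la p'.
\]
All are below $1$, because $p'<\beta$, $q'<\theta$, $r'<\la^2$ and $\la+\la^3\theta=1$.
\item For $\sV$, we have $(p',q',r')<(\beta,\theta,\eta)$, and we read \eqref{eq:G2} backwards.
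\item For $\sW$, the next letter is $\sL$ or $\sV$. Accordingly $q'<1$ or $q'<1+\la^3\eta<1.081$, and so $q'<\beta(1-\eta)$. We read \eqref{eq:G3} backwards.
\end{itemize}
In the last case the orbit meets a gate, which lies in $\mathcal O_\beta$ by \eqref{eq:gate}.
\end{proof}

Four blocks of letters will be important:
\[
\bu_0=\sW\sL\sL,\qquad\bu_1=\sW\sL\sV,\qquad\bv_0=\sW\sL,\qquad\bv_1=\sW\sV .
\]
The next lemma shows that most of condition (b) is automatic. A \emph{tail} of $\om$ is any $\si^n\om$ with $n\ge0$.

\begin{lemma}\label{lem:auto}
Let $\beta\in[1.53,\beta_*]$, and suppose that $q<\theta$ on all tails of $\om$ beginning with $\sW$.
\begin{enumerate}[{\rm(i)}]
\item We have $q<\theta$ on all tails, $p<1.43$ on tails beginning with $\sV$ or $\sW$, and $p<1.52$ on tails beginning with $\sL\sW$.
\item If $\beta\ge1.5318$ and $\om$ is a concatenation of $\bu_0,\bu_1,\bv_0$, then $p<1.5312$ on all tails.
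\end{enumerate}
\end{lemma}

\begin{proof}
(i) On every itinerary $r\le\la^3M<0.81$ and $q\le1+\la^3M<1.81$. By Table \ref{tab:letters}, $q<1.23<\theta$ on tails beginning with $\sL$ or $\sV$, and $p<1.43$ on tails beginning with $\sW$. On tails beginning with $\sV$ we get $p<\la+\la^2+\la^3\theta=1+\la^2<1.43$. On all tails $p<1.66$, so \eqref{eq:two} gives $p<1.52$ on tails beginning with $\sL\sW$.

(ii) Each $\sW\sL$ is followed by $\sW$, $\sV$ or $\sL\sW$. So $p<1+\la^3+1.52\la^7<1.356$ at the start of each block. Each $\sL\sL$ or $\sL\sV$ is followed by a new block, and therefore has $p<1+\la^2+1.356\la^6<1.5312$.
\end{proof}

\section{Thue--Morse structure of the admissible itineraries}\label{s4}

For a set $K$ of sequences, its entropy $h(K)$ is the exponential growth rate of the number of prefixes of length $n$. A \emph{subshift} is a compact set $K$ with $\si K\subseteq K$.

\begin{lemma}\label{lem:dim}
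For $K\subseteq\A^\N$ we have $\dim_H\pi(K)\le h(K)/\log\beta$. Equality holds if $K$ is a subshift contained in $\Us$.
\end{lemma}

\begin{proof}
The inequality follows by covering with cylinders. Let $K\subseteq\Us$ be a subshift. By compactness, $|\pi(d)-\pi(d')|\ge c>0$ for $d,d'\in K$ with $d_1\ne d_1'$. By invariance, $\pi|_K$ is then bi-Lipschitz for the metric $\la^{\min\{n:d_n\ne d_n'\}}$. In this metric a subshift has dimension $h(K)/\log\beta$ by \cite[Proposition III.1]{F}.
\end{proof}

For $0<\nu<1/2$ and $t\in\mathbb R$ put $t_*(\nu)=\sum_{m\ge1}\tau_m\nu^{m-1}$ and
\[
\Gamma(\nu,t)=\Big\{(\varepsilon_n)_{n\ge0}:\ \varepsilon_n\in\{0,1\},\ \sum_{m\ge1}\nu^{m-1}\one[\varepsilon_{n+m}\ne\varepsilon_n]<t\ \text{ for all }n\ge0\Big\}.
\]
The following is a restatement of the theorem of Glendinning and Sidorov.

\begin{lemma}\label{lem:GS}
The set $\Gamma(\nu,t)$ is at most countable if $t<t_*(\nu)$. It is uncountable with zero entropy if $t=t_*(\nu)$. It contains a subshift of positive entropy if $t>t_*(\nu)$.
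\end{lemma}

\begin{proof}
For $\gamma\in(1,2)$ let $\delta(\gamma)$ be the quasi-greedy expansion of $1$ in base $\gamma$. Let $\Sigma_\gamma$ be the set of unique expansions in base $\gamma$ with digits $0,1$. We use the following facts from \cite{KoLo,GS,KKL}.
\begin{itemize}
\item $\varepsilon\in\Sigma_\gamma$ if and only if $(\one[\varepsilon_{n+m}\ne\varepsilon_n])_{m\ge1}$ is lexicographically smaller than $\delta(\gamma)$ for every $n$.
\item The map $\delta$ is strictly increasing. It is continuous at the Komornik--Loreti constant $\gamma_0$, and $\delta(\gamma_0)=\tau_1\tau_2\ldots$.
\item $\Sigma_\gamma$ is at most countable for $\gamma<\gamma_0$, uncountable with zero entropy for $\gamma=\gamma_0$, and of positive entropy for $\gamma>\gamma_0$.
\end{itemize}
Since $\nu<1/2$, the map $(c_m)\mapsto\sum c_m\nu^{m-1}$ is continuous and strictly increasing on $\{0,1\}^\N$. In the three cases of the lemma, $\Gamma(\nu,t)$ is therefore contained in $\Sigma_\gamma$ for some $\gamma<\gamma_0$, equal to $\Sigma_{\gamma_0}$, or contains the closure of $\Sigma_\gamma$ for some $\gamma>\gamma_0$.
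\end{proof}

\subsection{The blocks $\bu_0,\bu_1$ and the base $\beta_u$}

\begin{lemma}\label{lem:ublocks}
For $\beta\in[1.53,1.5326]$, every admissible itinerary ends with a concatenation of $\bu_0$ and $\bu_1$. For $\beta\in[1.5318,1.5343]$, such a concatenation is admissible if and only if $q<\theta$ at the start of each block.
\end{lemma}

\begin{proof}
Let $\beta\le1.5326$, so that $\theta<1.2511$. A tail beginning with $\sW$ has $q>\la+\la^2+\la^5>1.196$. By \eqref{eq:two}, a tail beginning with $\sW\sV$ has $q>1.259$, and one beginning with $\sW\sL\sW$ has $q>1.256$. So each $\sW$ is followed by $\sL\sL$ or $\sL\sV$.

A tail beginning with $\sL$ or $\sV\sW$ has $p>\min\{1+\la^2,\la+\la^2+1.196\la^3\}>1.41$. Since $1+\la^2+1.41\la^6>1.534>\beta$, such a tail cannot follow $\sL\sL$ or $\sL\sV$. Hence $\sL\sL$ and $\sL\sV$ are always followed by $\sW$. This also excludes $\sL^\infty$, and proves the first claim.

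The second claim follows from Lemma \ref{lem:auto}, since $1.5312<\min\{\beta,\xi\}$ on $[1.5318,1.5343]$.
\end{proof}

The two blocks write the following words and produce the following orderings:
\[
\bu_0:\ PQQPRQR\,PQP,\ \ (R,Q,P);\qquad\bu_1:\ PQQPRQR\,QPP,\ \ (R,P,Q).
\]
Consider a realization of a concatenation of these blocks. Let $(P_n,Q_n,R_n)$ be the ordering and $x^{(n)}$ the point at the start of the $n$th block, and let $z_n$ be the eighth digit written by this block. Then $z_n=R_{n+1}$ and $P_{n+1}=R_n$. Put $z_{-1}=P_1$ and $z_0=R_1$. The realizations then correspond bijectively to the sequences $(z_n)_{n\ge-1}$ in $\A$ with $z_n\ne z_{n-1}$. The digit $Q_n$ is the one different from $z_{n-2}$ and $z_{n-1}$.

Put $\mu=\la^{10}$ and
\begin{gather*}
q_u=\frac{\la+\la^2+\la^5+\la^8}{1-\mu},\qquad p_u=1+\la^3+\la^8+\la^9+\mu q_u,\qquad r_u=\la^4+\la^6+\mu p_u,\\
\kappa_u=\la^7-\la^8-\mu(q_u-r_u),\qquad t_u=\frac{\theta-q_u}{\kappa_u}.
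\end{gather*}
On $[1.53,\beta_*]$ we have $q_u-r_u<1.1$ and $\la+1.1\la^3<1$, so $\kappa_u>0$.

Let $w^{(n)}$ be the vector with coordinates $p_u,q_u,r_u$ at $P_n,Q_n,R_n$. Inspecting the two words coordinate by coordinate gives
\[
x^{(n)}-w^{(n)}=\kappa_ue_{z_n}+\mu\,(x^{(n+1)}-w^{(n+1)}).
\]
By iteration, the value of $q$ at the start of the $n$th block is
\begin{equation}\label{eq:qn}
x^{(n)}_{Q_n}=q_u+\kappa_u\sum_{m\ge0}\mu^m\one[z_{n+m}=Q_n].
\end{equation}
So the condition that $q<\theta$ at the start of each block becomes
\begin{equation}\label{eq:ucond}
\sum_{m\ge0}\mu^m\one[z_{n+m}=j]<t_u\qquad\text{whenever }n\ge1\text{ and }j\notin\{z_{n-2},z_{n-1}\}.
\end{equation}

For all $n\ge0$ take $z_{2n}=A$, and take $z_{2n-1}=B$ if $\tau_n=1$ and $z_{2n-1}=C$ if $\tau_n=0$. Then $Q_1=B$, and the positions of $B$ in blocks $2n-1$ and $2n$ are marked by the word $\mathbf a_{\tau_{n-1}\tau_n}$. By \eqref{eq:qn}, $\sum a_n\la^{n-1}=q_u+\kappa_ut_*(\mu^2)$, that is,
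\begin{equation}\label{eq:usign}
\kappa_u\big(t_u-t_*(\mu^2)\big)=\theta-\sum_{n\ge1}a_n\la^{n-1}.
\end{equation}
The right side is strictly increasing in $\beta$, and it vanishes exactly when $\beta$ solves the first equation in \eqref{eq:roots}. At $\beta=1.5318$ we have $q_u>1.2481>\theta$, so $t_u<0$. At $\beta=1.5326$ we have $q_u<1.24679$ and $\kappa_u<0.00394$, so $t_u>1.06>t_*(\mu^2)$. Thus $\beta_u$ is well defined, it lies in $(1.5318,1.5326)$, and $t_u-t_*(\mu^2)$ has the sign of $\beta-\beta_u$.

Likewise,
\[
\la^3(1-\mu)(\theta-q_u)=1-\la-\la^4-\la^5-\la^8-\la^{10}
\]
shows that $t_u$ has the sign of $\beta-\beta_s$. In particular $1.5318<\beta_s<\beta_u$.

The forcing argument in the next proof is the one used by Kong and Li \cite[Section 3]{KL}, applied to $(z_n)$ in place of the coding.

\begin{lemma}\label{lem:parity}
Suppose that $t_u\le t_*(\mu^2)$ and that $(z_n)$ satisfies \eqref{eq:ucond}. Then either $(z_n)$ eventually has period $3$, or one digit eventually occupies all positions of one parity.
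\end{lemma}

\begin{proof}
Assume that the second alternative fails. The indicator sequence of each digit avoids $11$ and does not end with $(10)^\infty$. So it contains $00$ infinitely often.

We have $t_*(\mu^2)=1+\mu^2+\mu^6+\mu^{12}+\cdots$. By \eqref{eq:ucond}, the word $00$ is therefore never followed by $10101$, $101001$ or $101000101$. From some position on, every maximal word $1(01)^m$ is preceded by $00$. Hence $10101$ no longer occurs, every $101$ is preceded by $00$, and the other two words no longer occur either.

Suppose that $iji$ occurs in $(z_n)$ beyond this position. None of the next three digits is $i$, so they are $jkj$ or $kjk$. The first choice produces $10101$ for the digit $j$. So $iji$ is followed by $kjk$, and for the same reason $kjk$ is followed by $iji$. This produces $101000101$ for $i$, a contradiction. Thus $z_{n+2}\ne z_n$ for all large $n$, which gives period $3$.
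\end{proof}

\begin{proposition}\label{prop:u}
The set $\Rb$ is empty for $\beta\in[1.53,\beta_s]$, and $\bu_0^\infty$ is admissible for $\beta\in(\beta_s,1.5343]$. Moreover, $\Rb$ is at most countable for $\beta\in[1.53,\beta_u)$, uncountable of dimension zero for $\beta=\beta_u$, and of positive dimension for $\beta\in(\beta_u,1.5343]$.
\end{proposition}

\begin{proof}
If $t_u\le0$, no sequence satisfies \eqref{eq:ucond}. For $\bu_0^\infty$ all the sums in \eqref{eq:ucond} vanish. With Lemma \ref{lem:ublocks} this proves the first sentence.

Suppose that $z_n=A$ for all even $n$, and let $\varepsilon_n=\one[z_{2n-1}=B]$. For odd $n$, the conditions \eqref{eq:ucond} say precisely that $\varepsilon\in\Gamma(\mu^2,t_u)$. For even $n$, the sums in \eqref{eq:ucond} are less than $1$, so these conditions hold automatically when $t_u\ge t_*(\mu^2)$. Each term of $\varepsilon$ accounts for $20$ digits of the realization. By Lemmas \ref{lem:ublocks}, \ref{lem:GS} and \ref{lem:dim}, $\Rb$ is uncountable for $\beta=\beta_u$ and has positive dimension for $\beta\in(\beta_u,1.5343]$.

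Now let $\beta\le\beta_u$. By Lemmas \ref{lem:ublocks} and \ref{lem:parity}, every realization of an admissible itinerary either is eventually periodic or, up to a permutation of $\A$, ends with a sequence of the kind just considered. Lemmas \ref{lem:GS} and \ref{lem:dim} give countability for $\beta<\beta_u$ and dimension zero for $\beta=\beta_u$.
\end{proof}

\subsection{The blocks $\bu_0,\bv_0$}

Put $\nu=\la^7$ and $q_v=(\la+\la^2+\la^5)/(1-\nu)$. For $\beta\ge1.5343$ we have $q_v<1.2570<\theta$.

\begin{proposition}\label{prop:mid}
For $\beta\in[1.5343,1.5368]$, every concatenation of $\bu_0$ and $\bv_0$ is admissible, and $\dim_H\Rb>0$.
\end{proposition}

\begin{proof}
Prefixing $\bu_0$ or $\bv_0$ acts on $q$ as an increasing contraction, with fixed point $q_u$ or $q_v$. So $q\le\max\{q_u,q_v\}<\theta$ at the start of each block, and Lemma \ref{lem:auto} gives (b).

After $\sW\sL$ comes $\sW$, with $p<1.43$, or $\sL\sW$, with $p<1+\la^2+\la^6$. At $\beta=1.5368$ the latter bound is less than $1.4994<\xi$. By \eqref{eq:mono} it is less than $\xi$ on the whole interval. This gives (c).

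None of the words $PQP$, $QPP$, $PQQP$ is a prefix of another, so distinct itineraries have distinct realizations for a given ordering. The shifts of our realizations thus form a subshift in $\Us$ of entropy at least $(\log2)/10$. Now apply Lemma \ref{lem:dim}.
\end{proof}

\subsection{The blocks $\bv_0,\bv_1$ and the base $\beta_v$}

\begin{lemma}\label{lem:vblocks}
For $\beta\in[1.5372,\beta_*]$, every admissible itinerary ends with $\sL^\infty$ or with a concatenation of $\bv_0$ and $\bv_1$. For $\beta\in[1.5368,\beta_*]$, such a concatenation is admissible if and only if $r<\eta$ after each $\bv_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, tails beginning with $\sL\sL$ or $\sL\sV$ have $p>1+\la^2+\la^6$. Tails beginning with $\sL\sW\sL$ have $p>1+\la^2+\la^7+\la^9+\la^{14}$. At $\beta=1.5372$ both bounds exceed $1.4957>\xi$. By \eqref{eq:mono} they exceed $\xi$ on $[1.5372,\beta_*]$.

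By (a) and (c), each $\sV\sW$ is therefore followed by $\sV$ or $\sL\sW\sV$. So after the first $\sV$ the itinerary is a concatenation of $\bv_1$ and $\bv_0\bv_1$. If $\sV$ never occurs, then each $\sW\sL$ is followed by $\sW$, and the itinerary ends with $\sL^\infty$ or $\bv_0^\infty$.

For the second claim, necessity is \eqref{eq:c}. Conversely, at the start of each block we have $p=(1+\la^3)/(1-\nu)<1.35<\xi$. Together with the hypothesis, this gives (c). At the start of a block $\bv_1$,
\[
q<\la+\la^2+\la^4+\nu\eta<1.2667<\theta .
\]
Prefixing $\bv_0$ moves $q$ towards $q_v<\theta$. So $q<\theta$ at the start of each block, and Lemma \ref{lem:auto}(i) gives (b).
\end{proof}

The words and new orderings are now
\[
\bv_0:\ PQQP\,RQR,\ \ (P,Q,R);\qquad\bv_1:\ PQQP\,QRR,\ \ (P,R,Q).
\]
Let $z_n=R_{n+1}$ be the fifth digit written by the $n$th block, and put $z_0=R_1$. Then $(z_n)$ is an arbitrary sequence in the two digits other than $P$. The $n$th block is $\bv_1$ exactly when $z_n\ne z_{n-1}$. Put
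\[
r_v=\la^5+\la^6+\nu q_v,\qquad\kappa_v=\la^4-\la^5-\nu(q_v-r_v),\qquad t_v=1+\frac{\nu(\eta-r_v)}{\kappa_v}.
\]
As before, $q_v-r_v<1.1$ gives $\kappa_v>0$.

Let $w^{(n)}$ have coordinates $(1+\la^3)/(1-\nu),q_v,r_v$ at $P_n,Q_n,R_n$. The two words give $x^{(n)}-w^{(n)}=\kappa_ve_{z_n}+\nu(x^{(n+1)}-w^{(n+1)})$. Hence the value of $r$ after $n$ blocks is
\begin{equation}\label{eq:rn}
r_v+\kappa_v\sum_{m\ge0}\nu^m\one[z_{n+1+m}=z_n].
\end{equation}
The condition that $r<\eta$ after each $\bv_1$ thus becomes
\begin{equation}\label{eq:vcond}
\sum_{m\ge1}\nu^{m-1}\one[z_{n+m}\ne z_n]<t_v\qquad\text{whenever }z_{n+1}\ne z_n .
\end{equation}

Take $P=A$, and take $z_n=B$ exactly when $\tau_{n+1}=1$. The positions of $B$ in the $n$th block are then marked by $\mathbf b_{\tau_n\tau_{n+1}}$. Formula \eqref{eq:rn} with $n=0$ gives
\begin{equation}\label{eq:vsign}
\frac{\kappa_v}{\nu}\big(t_v-t_*(\nu)\big)=\eta-\sum_{n\ge1}b_n\la^{n-1}=\la^4\Big(\xi-\sum_{n\ge5}b_n\la^{n-5}\Big).
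\end{equation}
This vanishes exactly when $\beta$ solves the second equation in \eqref{eq:roots}. By \eqref{eq:mono}, the last bracket is strictly decreasing. It is positive at $\beta=1.5372$, where $\sum b_n\la^{n-1}<0.2675<\eta$. It is negative at $\beta_*$, where $\la^4+\la^6>0.249>\eta$. Thus $\beta_v$ is well defined, it lies in $(1.5372,\beta_*)$, and $t_v-t_*(\nu)$ has the sign of $\beta_v-\beta$.

\begin{proposition}\label{prop:v}
The itinerary $\bv_0^\infty$ is admissible for $\beta\in[1.5368,\beta_*]$. The set $\Rb$ has positive dimension for $\beta\in[1.5368,\beta_v)$, is uncountable of dimension zero for $\beta=\beta_v$, and is countable for $\beta\in(\beta_v,\beta_*]$.
\end{proposition}

\begin{proof}
The first claim is immediate from Lemma \ref{lem:vblocks}. When $z_{n+1}=z_n$, the sum in \eqref{eq:vcond} is less than $1$. So, after renaming the two digits $0$ and $1$, the solutions of \eqref{eq:vcond} form the set $\Gamma(\nu,t_v)$ if $t_v\ge1$, and a subset of $\Gamma(\nu,1)$ otherwise. Since $t_*(\nu)>1$, the remaining claims follow from Lemmas \ref{lem:vblocks}, \ref{lem:GS} and \ref{lem:dim}.
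\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{s5}

Transcendence is proved by the method of Allouche and Cosnard \cite{AC}, which was also used in \cite{KL}.

\begin{proposition}\label{prop:trans}
The numbers $\beta_u$ and $\beta_v$ are transcendental.
\end{proposition}

\begin{proof}
By a theorem of Mahler \cite{M}, $\sum\tau_nz^n$ is transcendental for every algebraic $z$ with $0<|z|<1$. By \eqref{eq:usign} and \eqref{eq:vsign},
\[
\sum_{n\ge1}\tau_n\mu^{2n}=\mu^2t_u\ \text{ at }\beta=\beta_u,\qquad\sum_{n\ge1}\tau_n\nu^n=\nu t_v\ \text{ at }\beta=\beta_v .
\]
The quantities $\mu,\nu,t_u,t_v$ are rational functions of $\beta$ with rational coefficients. So neither base can be algebraic.
\end{proof}

For $\beta>\beta_*$ the gasket has holes other than the $H_{i,m}$; see \cite{BMS,HP}. One of them lets us reach below $\beta_c$.

\begin{proposition}\label{prop:top}
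For $\beta\in[1.552,1.5536]$ we have $\dim_H\Ub\ge\dfrac{\log2}{15\log\beta}>0.1$.
\end{proposition}

\begin{proof}
Here $0.64366<\la<0.64433$. We first show that
\begin{equation}\label{eq:newgate}
(x_i,x_j,x_k)<(\la+\la^2+\la^4,\ 1+\la^4,\ \la^2)\quad\Longrightarrow\quad T_jx\notin\Sb .
\end{equation}
Indeed, any coding of $T_jx$ would have to follow the chain of upper bounds
\[
(1+\la+\la^3,\ \la^3,\ \la)\xrightarrow{\,i\,}(1+\la^2,\ \la^2,\ 1)\xrightarrow{\,i\,}(\la,\ \la,\ \beta)\xrightarrow{\,k\,}(1,\ 1,\ \beta^2-\beta),
\]
and this chain ends in $H$.

Start from any ordering $(P,Q,R)$ and write the word
\[
PQQRPRQP\,QRRQPRP .
\]
Then replace the ordering by $(Q,R,P)$ or by $(R,Q,P)$, chosen freely, and repeat. The shifts of the sequences so obtained form a subshift $K$ with $h(K)\ge(\log2)/15$. By Lemma \ref{lem:dim} it suffices to prove $K\subseteq\Us$.

Suppose that $(x_P,x_Q,x_R)\le(1.232,1.232,0.416)$ at the start of some word. In the ordering of the preceding word this reads $(x_P,x_Q,x_R)\le(0.416,1.232,1.232)$, for either choice. We go back through the preceding word by the maps $x\mapsto e_j+0.64433\,x$. This gives the following upper bounds, rounded up, for the point after $n$ digits.
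\[
\begin{array}{c|c|ccc||c|c|ccc}
n&\text{next}&x_P&x_Q&x_R&n&\text{next}&x_P&x_Q&x_R\\\hline
15&&0.416&1.232&1.232&7&P&1.1696&0.8533&0.7909\\
14&P&1.2681&0.7939&0.7939&6&Q&0.7536&1.5498&0.5096\\
13&R&0.8171&0.5115&1.5115&5&R&0.4856&0.9986&1.3284\\
12&P&1.5265&0.3296&0.9739&4&P&1.3129&0.6435&0.8559\\
11&Q&0.9836&1.2124&0.6276&3&R&0.8460&0.4146&1.5515\\
10&R&0.6338&0.7812&1.4044&2&Q&0.5451&1.2672&0.9997\\
9&R&0.4084&0.5034&1.9049&1&Q&0.3512&1.8165&0.6442\\
8&Q&0.2631&1.3244&1.2274&0&P&1.2263&1.1704&0.4151
\end{array}
\]
The row $n=0$ again satisfies the assumed bound. By induction from the zero vector, the bounds hold for all partial sums of the series defining $x$. Hence they hold in every word of every one of our sequences.

For $n\ne0,8$, both digits other than the next one have coordinate below $1$. For $n=8$ the point lies in $G_3(Q,R)$, because $\la+\la^2+\la^3>1.3246$ and $\la^3>0.2666$. So the competing digit $R$ leads into $H_{Q,2}$.

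For $n=0$ we have $x_P<1.229<\la+\la^2+\la^4$ and $x_Q<1.171<1+\la^4$. Also $x_R<\la^2$, since the $R$-coordinate is multiplied by $\beta^2$ in the first two steps and is then still below $1$. So \eqref{eq:newgate} excludes the competing digit $Q$. By \eqref{eq:crit}, $K\subseteq\Us$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Transcendence is Proposition \ref{prop:trans}. Since $\beta_*<\beta_c$, Theorem \ref{th:KL} shows that $\Ut$ is countably infinite for $\beta\in(\beta_G,\beta_*]$. For $\beta\le1.53$ we have $\Ub=\Ut$, by Theorem \ref{th:KL} and Proposition \ref{prop:red}. For $\beta\in[1.53,\beta_*]$, Proposition \ref{prop:red} shows that $\dim_H\Ub=\dim_H\Rb$, and that $\Ub$ is countable exactly when $\Rb$ is at most countable.

Parts (i), (ii) and (iv) now follow from Propositions \ref{prop:u} and \ref{prop:v}. Part (iii) follows from Propositions \ref{prop:u}, \ref{prop:mid} and \ref{prop:v}, which cover $(\beta_u,1.5343]$, $[1.5343,1.5368]$ and $[1.5368,\beta_v)$. Part (v) follows from Proposition \ref{prop:top} and Theorem \ref{th:KL}, because $1.552<\beta_c<1.5536$.
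\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $\beta\le\beta_s$ the two sets agree, by Theorem \ref{th:KL} and Propositions \ref{prop:red} and \ref{prop:u}. The itinerary $\bu_0^\infty$ is admissible on $(\beta_s,1.5343]$, and $\bv_0^\infty$ is admissible on $[1.5343,\beta_*]$, by Propositions \ref{prop:u}, \ref{prop:mid} and \ref{prop:v}. Both contain $\sW$, so by Proposition \ref{prop:red} they give points of $\Ub\setminus\Ut$.
\end{proof}

\section{Open questions}\label{s6}

Our upper bounds on $\Ub$ rest on Lemma \ref{lem:holes}, whose second part fails beyond $\beta_*$. Each additional hole creates additional gates, and we have not classified them. We do not claim that the constant $1.552$ is optimal.

\begin{question}
For which $\beta\in(\beta_*,1.552)$ is $\dim_H\Ub>0$? Does the set $\{\beta:\dim_H\Ub>0\}$ have finitely many components?
\end{question}

On the line, the dimension of the univoque set depends continuously on the base \cite{KKL}. Theorem \ref{main1} shows that the planar problem lacks the monotonicity available there.

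\begin{question}
Is $\beta\mapsto\dim_H\Ub$ continuous on $(1,\beta_*]$? Where does it attain its largest value on $[\beta_u,\beta_v]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} J.-P. Allouche and M. Cosnard, The Komornik--Loreti constant is transcendental, \emph{Amer. Math. Monthly} 107 (2000), 448--449.

\bibitem{BMS} D. Broomhead, J. Montaldi and N. Sidorov, Golden gaskets: variations on the Sierpi\'nski sieve, \emph{Nonlinearity} 17 (2004), 1455--1480.

\bibitem{CKLZ} Y. Cai, D. Kong, W. Li and Y. Zhang, Phase transitions for unique codings of fat Sierpinski gaskets, arXiv:2501.11228.

\bibitem{F} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem{GS} P. Glendinning and N. Sidorov, Unique representations of real numbers in non-integer bases, \emph{Math. Res. Lett.} 8 (2001), 535--543.

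\bibitem{HP} B. Hasselblatt and D. Plante, On the interior of ``fat'' Sierpi\'nski triangles, \emph{Exp. Math.} 23 (2014).

\bibitem{KKL} V. Komornik, D. Kong and W. Li, Hausdorff dimension of univoque sets and Devil's staircase, \emph{Adv. Math.} 305 (2017), 165--196.

\bibitem{KoLo} V. Komornik and P. Loreti, Unique developments in non-integer bases, \emph{Amer. Math. Monthly} 105 (1998), 636--639.

\bibitem{KL} D. Kong and W. Li, Critical base for the unique codings of fat Sierpinski gasket, \emph{Nonlinearity} 33 (2020); arXiv:1812.00585.

\bibitem{KZ} D. Kong and Y. Zhang, Periodic unique codings of fat Sierpinski gasket, arXiv:2311.13823.

\bibitem{M} K. Mahler, \emph{Lectures on Transcendental Numbers}, Lecture Notes in Math. 546, Springer, 1976.

\bibitem{S} N. Sidorov, Combinatorics of linear iterated function systems with overlaps, \emph{Nonlinearity} 20 (2007), 1299--1312.

\end{thebibliography}

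\end{document}
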